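\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\paragraph{\textmd{\emph{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{question}[thmbibl]{Question}
\newtheorem{open}{Open problem}

\title{A necessary and sufficient condition for recognizing constant functions through nonlocal functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
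H.~Brezis asked for which weights $\omega$ every measurable function with a finite double integral of $\omega$ of its difference quotients has to be constant. We answer this question for all weights whose peaks are not too thin, an assumption that restricts neither the growth of $\omega$ nor its oscillations from one dyadic scale to the next. The answer is R.~Ignat's integral condition, together with the divergence of an explicit family of series.

For a general weight the same condition is necessary, and it is sufficient when imposed on a lower envelope of the weight. This characterizes, with no extra assumption, the weights for which the property is stable under small changes of variable. We also show that the assumption on the peaks is sharp, and that no condition on dyadic averages can answer the question for all weights.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 26A30, 46E35, 28A75.
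\end{abstract}

\section{Introduction}

This paper is about double integrals of difference quotients that are finite only on constant functions. Let $\W$ be the set of continuous functions $\omega:[0,+\infty)\to[0,+\infty)$ that vanish exactly at the origin. We call them \emph{weights}. For a measurable function $u$ on an open set $\Omega\subseteq\re^d$ we set
\[
\F_\omega(u,\Omega):=\iint_{\Omega\times\Omega}\omega\left(\frac{|u(y)-u(x)|}{|y-x|}\right)\frac{dx\,dy}{|y-x|^d}.
\]
We say that $\omega$ \emph{recognizes constants} if the implication
\begin{equation}\label{implication}
\F_\omega(u,\Omega)<+\infty\quad\Longrightarrow\quad u\text{ is constant in }\Omega
\end{equation}
holds for every $d\geq1$, every connected open set $\Omega\subseteq\re^d$, and every measurable $u:\Omega\to\re$. Here and below, ``constant'' means ``essentially constant''. The model result, which came out of the theory in~\cite{BBM}, is due to H.~Brezis.

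\begin{thmbibl}[{see \cite[Proposition~2]{Brezis}}]
For every $p\geq1$ the weight $\omega(\mu)=\mu^p$ recognizes constants.
\end{thmbibl}

Brezis proposed to study general weights, and the problem was stated by R.~Ignat in the following form.

\begin{question}[{see \cite[Problem~1]{Ignat}}]\label{Q}
Which condition on $\omega\in\W$ is necessary and sufficient for $\omega$ to recognize constants?
\end{question}

\step{Previous literature}

The main contributions are those of Ignat~\cite{Ignat} and of M.~Gobbino and N.~Picenni~\cite{GP}.

\begin{itemize}
\item (A necessary condition, \cite[Theorem~1.2]{Ignat}). A step function shows that every weight that recognizes constants satisfies
\begin{equation}\label{I}\tag{I}
\int_1^{+\infty}\frac{\omega(\mu)}{\mu^2}\,d\mu=+\infty.
\end{equation}

\item (Two sufficient conditions). A weight recognizes constants if $\omega(\mu)/\mu$ is bounded away from zero at infinity \cite[Theorem~1.3]{Ignat}, or if it is nondecreasing and satisfies \eqref{I} \cite[Corollary~1.6]{GP}.

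\item (Restricted classes of functions). Implication \eqref{implication} holds in $W^{1,1}$ for every weight \cite[Theorem~1.5]{Ignat}. Under \eqref{I} it holds in $BV$, and for bounded functions that are approximately differentiable almost everywhere \cite[Theorem~1.3 and Corollary~1.4]{GP}.

\item (A counterexample, \cite[Theorem~1.1]{GP}). Condition \eqref{I} is not sufficient. The example is an unbounded function that is constant on each gap of the Cantor set.
\end{itemize}

The counterexample showed that \eqref{I} is not the answer to Question~\ref{Q}, and to our knowledge no other candidate has been put forward. The later work on related nonlocal functionals (see for instance~\cite{BSVY,Picenni}) is mostly concerned with integrands that are monotone in $|u(y)-u(x)|$. In that setting $u$ can be truncated, and the present difficulty does not arise.

\step{Our results}

Two sequences of positive numbers $\lambda=\{\lambda_n\}_{n\geq0}$ and $\ell=\{\ell_n\}_{n\geq0}$ form an \emph{admissible pair} if $\lambda_0\geq1$, $\ell_0\leq1$, and
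\begin{equation}\label{admissible}
\ell_{n+1}\leq\frac{\ell_n}{3},\qquad \lambda_{n+1}\geq\frac{\lambda_n}{\ell_{n+1}}\qquad\forall n\geq0.
\end{equation}
We call $[\lambda_n,\lambda_n/\ell_{n+1}]$ the $n$-th \emph{window}. Thus the windows do not overlap, and they get longer and longer on a logarithmic scale. We set
\begin{equation}\label{series}
S_\omega(\lambda,\ell):=\sum_{n=0}^\infty 2^n\int_{\lambda_n}^{\lambda_n/\ell_{n+1}}\min\left\{\ell_n,\frac{\lambda_n}{\mu}\right\}\frac{\omega(\mu)}{\mu}\,d\mu,
\end{equation}
and we introduce the condition
\begin{equation}\label{S}\tag{S}
S_\omega(\lambda,\ell)=+\infty\quad\text{for every admissible pair }(\lambda,\ell).
\end{equation}

For $\ep\in(0,1]$ we consider the \emph{lower envelope}
\[
\omega_\ep(\mu):=\min\{\omega(s):\mu\leq s\leq(1+\ep)\mu\},
\]
which is again a weight. We say that $\omega$ has \emph{thick peaks} if there exists $\ep\in(0,1)$ such that, for every large $\mu$,
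\begin{equation}\label{thick}
\omega_\ep(s)\geq\frac{\ep}{\mu}\int_\mu^{2\mu}\omega(r)\,dr\quad\text{for some }s\in[\ep\mu,\mu/\ep].
\end{equation}
This is true for doubling weights, and whenever $\mu^p\omega(\mu)$ is monotone at infinity for some real $p$. It is also true if $\omega$ is affine in each interval $[2^k,2^{k+1}]$, with \emph{arbitrary} positive values at the points $2^k$. In this class we give a complete answer to Question~\ref{Q}.

\begin{thm}[Characterization]\label{thm:main}
A weight with thick peaks recognizes constants if and only if it satisfies \eqref{I} and \eqref{S}.
\end{thm}

We deduce Theorem~\ref{thm:main} from a result that holds for all weights.

\begin{thm}[General weights]\label{thm:general}
Let $\omega\in\W$.
\begin{enumerate}
\item[(1)] If $\omega$ recognizes constants, then $\omega$ satisfies \eqref{I} and \eqref{S}.
\item[(2)] If $\omega_\ep$ satisfies \eqref{I} and \eqref{S} for some $\ep\in(0,1]$, then $\omega$ recognizes constants.
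\end{enumerate}
\end{thm}

The two statements do not cover every weight with thin peaks, and we do not characterize those weights. The next result shows that they obey a different rule, as soon as the relative width of the peaks tends to zero, however slowly.

\begin{thm}[Thin peaks can be invisible]\label{thm:thin}
Let $\omega\in\W$, and let $\{\ep_k\}\subseteq(0,1/8)$ tend to $0$. Then there exists $\widetilde\omega\in\W$ that does not recognize constants and, for every $k\geq0$, satisfies
\[
\int_{2^k}^{2^{k+1}}\widetilde\omega(\mu)\,d\mu=\int_{2^k}^{2^{k+1}}\omega(\mu)\,d\mu
\]
and is not less than its average over $[2^k,2^{k+1}]$ in a subinterval of length $\ep_k2^k$.
\end{thm}

Taking $\omega(\mu)=\mu$, we see that no condition on the dyadic averages of the weight can answer Question~\ref{Q} in the whole of $\W$. In this case $\widetilde\omega$ still satisfies \eqref{I} and \eqref{S} (see Lemma~\ref{lemma:compare}).

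We point out three consequences of our results. The first one is a necessary and sufficient condition, valid for all weights, for the stable form of the property.

\begin{cor}[Stable recognition]\label{cor:stable}
For every $\omega\in\W$ the following are equivalent.
\begin{enumerate}
\item[(i)] There exists $\ep\in(0,1]$ such that $\omega\circ\phi$ recognizes constants for every homeomorphism $\phi$ of $[0,+\infty)$ with $|\phi(\mu)-\mu|\leq\ep\mu$ for all $\mu$.
\item[(ii)] There exists $\ep\in(0,1]$ such that $\omega_\ep$ satisfies \eqref{I} and \eqref{S}.
\end{enumerate}
\end{cor}

In \cite[section~6]{GP} it is suggested that the summability of $u$ might compensate for the size of $\omega$. The second consequence gives the exact balance.

\begin{cor}[Summability]\label{cor:Phi}
Let $\omega$ have thick peaks, and let $\Phi:[0,+\infty)\to[0,+\infty)$ be nondecreasing, with $\Phi(2s)\leq C\Phi(s)$ for large $s$. Then \eqref{implication} holds for all $d$, all $\Omega$, and all measurable $u$ with $\Phi(|u|)\in L^1_{\rm loc}(\Omega)$ if and only if $\omega$ satisfies \eqref{I} and
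\[
S_\omega(\lambda,\ell)+\sum_{n=0}^\infty2^n\ell_n\Phi(\lambda_n)=+\infty\quad\text{for every admissible pair}.
\]
\end{cor}

The third one shows that \eqref{S} can be checked in practice, and that even the number $2$ in \eqref{series} is relevant. Given a sequence of \emph{valleys} $[a_k,b_k]$, we call \emph{terraced} a weight that, for large $k$, equals $\mu$ in $[2b_k,a_{k+1}/2]$ and is affine in $[b_k,2b_k]$ and in $[a_{k+1}/2,a_{k+1}]$.

\begin{cor}[Two sharp thresholds]\label{cor:examples}
Let $\omega$ be a terraced weight.
\begin{enumerate}
\item[(1)] Let $a_k=2^{q^k}$ and $b_k=a_k^r$ with $1<r<q$, and let $\omega(\mu)=\mu^\gamma$ in the valleys, with $\gamma\in(0,1)$. Then $\omega$ recognizes constants if and only if
\[
\gamma\geq\frac{r-1}{q+r-1}.
\]
\item[(2)] Let $a_0=1$, $b_k=e^{(k+1)^2}a_k$ and $a_{k+1}=32b_k$, and let $\omega=\kappa^ke^{k^2}$ in the $k$-th valley, with $\kappa\in(0,1)$. Then $\omega$ recognizes constants if and only if $\kappa\geq1/2$.
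\end{enumerate}
\end{cor}

Table~\ref{table} collects the conditions that are now available.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}
\hline
weights & necessary & sufficient\\
\hline\hline
nondecreasing & (I) \cite{Ignat} & (I) \cite{GP}\\
\hline
with thick peaks & (I)+(S) (Thm.~\ref{thm:main}) & (I)+(S) (Thm.~\ref{thm:main})\\
\hline
all & (I)+(S) (Thm.~\ref{thm:general}) & (I)+(S) for some $\omega_\ep$ (Thm.~\ref{thm:general})\\
\hline
\end{tabular}
\caption{Conditions for a weight to recognize constants.}
\label{table}
\end{table}

\step{Overview of the technique}

A jump of height $\lambda$ produces all large difference quotients, and under \eqref{I} it has infinite energy. One can try to hide the jump by giving $u$ a much larger value in a short interval around it. This interval has two ends, so it creates two new jumps that have to be hidden in turn. The series \eqref{series} is the cost of this process, which is the construction of~\cite{GP} with free parameters. Our main task is to prove that no measurable function can do better, and we need two ingredients.

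\begin{itemize}
\item The first one is an oscillation estimate (Theorem~\ref{thm:osc}). If few difference quotients lie in $[\mu,(1+\ep)\mu]$, then $u$ is almost constant outside a small set. As in~\cite{GP}, we look at the maps $x\mapsto x-u(x)/\mu$, and we use that they cannot shrink measure without identifying points. In place of differentiability we use an $L^2$ argument in the style of Kaufman's proof of the projection theorem~\cite{Kaufman}. We also use both signs of $\mu$, and this yields a concavity property that carries the estimate up to the boundary. The energy involved is a conical energy of the graph, akin to those in~\cite{MO,Dab}.

\item The second one is a stopping time construction, which extracts from any function with finite energy a full binary tree of intervals. Each interval contains a set where $|u|$ is large, and $|u|$ is mostly small near both its ends. We split the interval by a rising sun argument, and we show that each half pays for one window. The payments are disjoint, partly by a sparseness argument of the type used in~\cite{Lerner}. A typical branch then provides a pair for which \eqref{series} converges.
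\end{itemize}

\step{Structure of the paper}

Section~\ref{sec:counter} contains the constructions that prove statement~(1) of Theorem~\ref{thm:general} and Theorem~\ref{thm:thin}. Section~\ref{sec:prelim} contains two lemmata on the series. In section~\ref{sec:osc} we prove the oscillation estimate. In section~\ref{sec:proof} we build the tree and prove the remaining results. Section~\ref{sec:open} lists some open problems.

We write $|E|$ for the Lebesgue measure of $E\subseteq\re$, and $Ru(x,y):=(u(y)-u(x))/(y-x)$.

\section{The counterexamples}\label{sec:counter}

\subsection{Necessity (proof of Theorem~\ref{thm:general}, statement (1))}

The necessity of \eqref{I} is \cite[Theorem~1.2]{Ignat}. Let us assume that $S_\omega(\lambda,\ell)<+\infty$ for an admissible pair. Discarding finitely many terms affects neither admissibility nor convergence, and hence we can assume that $\ell_0\leq1/2$.

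\step{Definition of $u$}

The only interval of generation $0$ is $[0,\ell_0]$. From each of the $2^n$ intervals of generation $n$ we remove a central open gap, so as to leave two intervals of length $\ell_{n+1}$, which belong to generation $n+1$. Let $A_n$ be the union of these $2^n$ gaps. Since $2^n\ell_n\to0$, the sets $A_n$ cover almost all of $(0,\ell_0)$. We set $u:=\lambda_n$ in $A_n$.

\step{Estimate of the functional}

Let $x\in A_n$ and $y\in A_k$ with $k<n$. Then $\ell_{n+1}\leq|y-x|\leq1/2$ and $\lambda_k\leq\lambda_n/2$, so that $\mu:=|Ru(x,y)|$ lies in the $n$-th window. We use $\mu$ as a new variable in place of $y$. Since $dy/|y-x|=d\mu/\mu$, we find that
\[
\F_\omega(u,(0,\ell_0))=2\sum_{n=1}^\infty\int_{\lambda_n}^{\lambda_n/\ell_{n+1}}\frac{\omega(\mu)}{\mu}\,d\mu\int_{A_n}\big(N_+(x,\mu)+N_-(x,\mu)\big)\,dx,
\]
where $N_\pm(x,\mu)$ is the number of indices $k<n$ such that $x\pm(\lambda_n-\lambda_k)/\mu\in A_k$.

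For a fixed sign, the mutual distances of these points are less than $\lambda_{n-1}/\lambda_n\leq\ell_n$, while those of $A_0,\ldots,A_{n-1}$ are at least $\ell_n$. Hence $N_\pm\leq1$. Moreover, $N_\pm(x,\mu)=0$ unless a translation by $\pm\lambda_n/\mu$ takes $x$ out of its interval of generation $n$, or to one of its endpoints. The set of such $x$ has measure at most $2^n\min\{\ell_n,\lambda_n/\mu\}$. We conclude that
\[
\F_\omega(u,(0,\ell_0))\leq4S_\omega(\lambda,\ell)<+\infty,
\]
although $u$ is not constant. \qed

\subsection{Invisible peaks (proof of Theorem~\ref{thm:thin})}

We construct a function whose difference quotients avoid all the intervals
\[
T_k:=[2^k,(1+3\ep_k)2^k],\qquad k\geq0.
\]
The arithmetic input is that $2^k/3$ stays away from the integers. This is the simplest case of the non-recurrence of lacunary sequences (see~\cite{Katz}).

\step{The level sets}

We claim that there exist disjoint compact sets $P_1,P_2,\ldots\subseteq(0,1)$ of positive measure that cover almost all of $(0,1)$, and numbers $v_i\in(1,2)$, such that
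\begin{equation}\label{avoid}
|y-x|\neq v_i2^k\qquad\forall x\in P_i,\quad\forall y\in P_j,\quad\forall j<i,\quad\forall k\in\z.
\end{equation}

We add finitely many nowhere dense sets at a time. Let $B$ be the union of those already chosen, so that $B$ is compact and nowhere dense. If $x\in(0,1)\setminus B$, only finitely many $k$ can give $x'\pm v2^k\in B$ for some $x'$ near $x$ and some $v\in(1,2)$. For each of them, the set of $v$ with $x\pm v2^k\in B$ is closed and nowhere dense. Hence there exist a neighborhood $U$ of $x$ and an open interval $V\subseteq(1,2)$ such that $x'\pm v2^k\notin B$ for all $x'\in U$, $v\in V$ and $k\in\z$. By compactness we find disjoint compact intervals $U_1,\ldots,U_N\subseteq(0,1)\setminus B$, of total length at least $(1-|B|)/2$, that have this property with suitable intervals $V_1,\ldots,V_N$.

Let $L$ be an integer such that the mutual distances of the $U_i$ are at least $2^{-L}$. For $p>0$ let $G:=p\z+[0,p/4]$. If $p$ is small, then $|U_i\cap G|>|U_i|/5$, and each $V_i$ contains a point $v_i\in2^Lp(\z+1/3)$. The new sets are compact nowhere dense subsets of $U_i\cap G$ with measure at least $|U_i|/5$, and we associate $v_i$ with the $i$-th of them.

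If $y\in B$, then \eqref{avoid} follows from the choice of $V_i$. If $x$ and $y$ lie in two different new sets, then $v_i2^k<2^{-L}\leq|y-x|$ for $k<-L$, while for $k\geq-L$ we have
\[
v_i2^k\in p\left(\z\pm\tfrac13\right),\qquad|y-x|\in p\left(\z+\left[-\tfrac14,\tfrac14\right]\right).
\]
At each stage we cover at least one tenth of the complement of $B$, and the claim follows.

\step{Definition of $u$}

We set $u:=\lambda_i:=v_i2^{N_i}$ in $P_i$, where the integers $N_i\geq i$ are chosen inductively. For $x\in P_i$ and $y\in P_j$ with $j<i$ we have
\[
\log_2|Ru(x,y)|=N_i+\log_2\frac{v_i}{|y-x|}+\log_2\left(1-\frac{\lambda_j}{\lambda_i}\right).
\]
By \eqref{avoid} and compactness, the second term is positive and has distance at least some $d_i\in(0,1/2]$ from $\z$. We take $N_i$ so large that the third term lies in $[-d_i/2,0]$, and that $\log_2(1+3\ep_k)<d_i/2$ for all $k\geq N_i-2$. Then $|Ru(x,y)|$ belongs to no $T_k$, and it is at least $2^{i-1}$.

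\step{Definition of $\widetilde\omega$}

For every $M$, almost all pairs with $0<|Ru(x,y)|\leq M$ come from finitely many sets $P_i\times P_j$ with $i\neq j$. Hence these pairs have finite measure with respect to $dx\,dy/|y-x|$. It follows that $\F_{\omega^0}(u,(0,1))<+\infty$ for some weight $\omega^0\leq\omega/2$ that decays fast enough.

We obtain $\widetilde\omega$ by adding to $\omega^0$, for every $k\geq0$, a trapezoidal bump that is supported in $T_k$, is constant in its middle third, and restores the required integral. Its height is at least $1/(4\ep_k)$ times the average of $\omega$ over $[2^k,2^{k+1}]$. The bumps do not contribute to the functional, and thus $\F_{\widetilde\omega}(u,(0,1))<+\infty$. \qed

\section{Preliminaries}\label{sec:prelim}

The first lemma says that \eqref{I} and \eqref{S} depend only on the local averages of the weight.

\begin{lemma}\label{lemma:compare}
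Let $\omega^1,\omega^2\in\W$, and let us assume that for some $c\geq2$
\[
\int_\mu^{2\mu}\omega^1(s)\,ds\leq c\int_{\mu/c}^{c\mu}\omega^2(s)\,ds\qquad\text{for every large }\mu.
\]
If $\omega^1$ satisfies \eqref{I}, then so does $\omega^2$. If $S_{\omega^2}(\lambda,\ell)$ is finite for an admissible pair, then $S_{\omega^1}$ is finite for the admissible pair obtained from $\{2c\lambda_n\}$ and $\{2c^2\ell_n\}$ by discarding finitely many terms. In particular, if $\omega^1$ satisfies \eqref{S}, then so does $\omega^2$.
\end{lemma}

\begin{proof}
Let $k(\mu)$ be either $\mu^{-2}$ or $\mu^{-1}\min\{\ell_n,\lambda_n/\mu\}$. Then $k$ is nonincreasing and $\mu^2k(\mu)$ is nondecreasing. For $a$ large and $2c^2a\leq b\leq+\infty$, Fubini's theorem gives
\[
\int_{2ca}^{b/c}k\,\omega^1\,d\mu\leq C\int_{ca}^{b/c}\frac{k(\mu)}{\mu}\,d\mu\int_\mu^{2\mu}\omega^1(s)\,ds\leq C'\int_a^bk\,\omega^2\,d\mu,
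\]
with constants that depend only on $c$. With $b=+\infty$ we obtain the first statement. With $a=\lambda_n$ and $b=\lambda_n/\ell_{n+1}$, the interval $[2ca,b/c]$ is the $n$-th window of the new pair. The new pair satisfies \eqref{admissible}, and its kernel is at most $2c^2k$. This proves the second statement.
\end{proof}

The second lemma removes overlaps between windows.

\begin{lemma}\label{lemma:overlap}
Let $\omega\in\W$ satisfy \eqref{I}. Let $\{\lambda_n\}\subseteq[1,+\infty)$ be nondecreasing, and let $\{\ell_n\}\subseteq(0,1]$ satisfy $\ell_{n+1}\leq\ell_n/3$. If the series \eqref{series} converges, then it converges also for an admissible pair of the form $\{\lambda_{n_k}\}$, $\{\ell_{n_k}\}$.
\end{lemma}

\begin{proof}
Let us call $n$ a \emph{break} if $n=0$ or $\lambda_n\geq\lambda_{n-1}/\ell_n$. Let $n$ be a break, and let $m$ be the next one, with $m=+\infty$ and $\ell_m=0$ if there is none. For $n<j<m$ the interval $[\lambda_{j-1}/\ell_j,\lambda_j/\ell_{j+1}]$ lies in the $j$-th window, and in this interval
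\[
\min\{\ell_j,\lambda_j/\mu\}\geq\lambda_{j-1}/\mu\geq\lambda_n/\mu.
\]
Together with the $n$-th window, these intervals cover $[\lambda_n,\lambda_n/\ell_m)$. Hence
\[
2^n\int_{\lambda_n}^{\lambda_n/\ell_m}\min\left\{\ell_n,\frac{\lambda_n}{\mu}\right\}\frac{\omega(\mu)}{\mu}\,d\mu
\]
is at most the sum of the terms of \eqref{series} with index in $[n,m)$. By \eqref{I} it follows that $m$ is finite. Thus the breaks form an infinite sequence $\{n_k\}$. The corresponding pair is admissible because $\lambda_m\geq\lambda_{m-1}/\ell_m\geq\lambda_n/\ell_m$, and its series converges because $k\leq n_k$.
\end{proof}

\section{Oscillation vs energy in a thin cone}\label{sec:osc}

Throughout this section we fix $\delta\in(0,1/2]$, and we set $T:=[1-\delta,1]$. We consider a bounded measurable set $A\subseteq\re$, and a measurable function $v:A\to\re$ such that
\begin{equation}\label{finite}
\iint_{\{\kappa\leq|Rv|\leq1/\kappa\}}\frac{dx\,dy}{|y-x|}<+\infty\qquad\forall\kappa\in(0,1).
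\end{equation}
The \emph{conical energy} at a point $x\in A$ is
\[
e(x):=\int_{\{y\in A\,:\,1\leq|Rv(x,y)|\leq1/(1-\delta)\}}\frac{dy}{|y-x|}.
\]
We write $\osc_Av:=\sup_Av-\inf_Av$, with the value $0$ if $A$ is empty. The aim of this section is the following estimate.

\begin{thm}[Oscillation estimate]\label{thm:osc}
There exists $\eta\in(0,\delta/6)$, depending only on $\delta$, with the following property. Let $J\supseteq A$ be a bounded interval, and let us assume that $\osc_Av\leq\eta|J|$, and that $e(x)\leq\eta$ for every $x\in A$. Then
\[
\eta\cdot\osc_Av\leq|J\setminus A|+\int_Ae(x)\,dx.
\]
\end{thm}

\subsection{Two sources of conical energy}

The first source is a point that lies far above or below its neighbors.

\begin{lemma}\label{lemma:cone}
Let $x\in A$ with $h:=|v(x)|>0$, and let $J$ be an interval of length $h$ with an endpoint at $x$. Let us assume that all $y\in J$, except for a set of measure at most $\delta h/6$, belong to $A$ and satisfy $|v(y)|\leq\delta h/3$. Then $e(x)\geq\delta/6$.
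\end{lemma}

\begin{proof}
The non-exceptional points $y$ with $1-2\delta/3\leq|y-x|/h\leq1-\delta/3$ have measure at least $\delta h/6$. They satisfy $1/|y-x|\geq1/h$ and
\[
1-\delta\leq\frac{1-2\delta/3}{1+\delta/3}\leq\frac{|y-x|}{|v(y)-v(x)|}\leq1.\qedhere
\]
\end{proof}

The second source is compression. Let us think of $\varphi_t(x):=x-tv(x)$ as the position at time $t$ of a particle that starts from $x$. We set
\[
X(t):=\sup\big\{|\varphi_t^{-1}(Y)|-|Y|:Y\text{ is a bounded interval}\big\}\geq0.
\]
The function $X$ is measurable, because open intervals with rational endpoints give the same supremum.

\begin{lemma}\label{lemma:compression}
We have
\[
\int_T\big(X(t)+X(-t)\big)\,dt\leq\int_Ae(x)\,dx.
\]
\end{lemma}

\begin{proof}
Let $r>0$, $\kappa\in(0,1/4)$ and $|t|\in T$. Given $Y$, we set $B:=\varphi_t^{-1}(Y)$ and
\[
f(z):=\frac1r\big|\{x\in B:z-r\leq\varphi_t(x)\leq z\}\big|,\qquad\rho_r(z):=\frac1r\left(1-\frac{|z|}{r}\right)_+.
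\]
The function $f$ has integral $|B|$, and it vanishes outside an interval of length $|Y|+r$. Since $f^2\geq2f-1$, we obtain that
\[
2|B|-|Y|-r\leq\int_\re f^2\,dz=\iint_{B\times B}\rho_r\big((y-x)(1-tRv(x,y))\big)\,dx\,dy.
\]

The kernel $\rho_r$ has integral $1$ and is nonincreasing in $|z|$. Hence the pairs with $|1-tRv|\geq c$ contribute at most $|B|/c$. We use this with $c=1-\kappa$ where $|Rv|<\kappa$, and with $c=1/(2\kappa)-1$ where $|Rv|>1/\kappa$. These two sets of pairs contribute at most $(1+6\kappa)|B|$. Taking the supremum over $Y$, we deduce that
\[
X(t)\leq r+6\kappa|A|+\iint_{\{\kappa\leq|Rv|\leq1/\kappa\}}\rho_r\big(y-x-t(v(y)-v(x))\big)\,dx\,dy.
\]

For a fixed pair, the integral of the last integrand over $\{|t|\in T\}$ is at most $1/|v(y)-v(x)|\leq1/(\kappa|y-x|)$. It vanishes for small $r$ unless $1/|Rv(x,y)|\in T$, and in that case it is at most $1/|y-x|$. Therefore we can integrate in $t$, let $r\to0^+$ by \eqref{finite} and dominated convergence, and finally let $\kappa\to0^+$.
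\end{proof}

\subsection{Proof of Theorem~\ref{thm:osc}}

We can assume that $H:=\osc_Av>0$. Replacing $v(x)$ by $v(Hx)/H$ and translating, we reduce to the case where $H=1$ and $J=(0,L)$, with $L\geq1/\eta$. Let us assume by contradiction that
\[
|J\setminus A|+\int_Ae(x)\,dx<\eta.
\]

In the rest of the proof $C$ denotes constants that depend only on $\delta$. We set $M:=\eta^{-1/2}$, and we take $\eta$ so small that $M\geq10$, whence $L\geq10M$. After adding a constant, we can assume that $v$ vanishes at some point of $A\cap[M+1,L-M-1]$. In particular, $|v|\leq1$. By Lemma~\ref{lemma:compression} there exist
\[
t_1\in[1-\delta,1-2\delta/3],\qquad t_2\in[1-\delta/3,1]
\]
such that $X(\pm t_i)\leq3\eta/\delta$.

\step{Step 1 -- An almost concave function}

Let us set
\[
N_t(z):=|\{x\in A:\varphi_t(x)\leq z\}|,\qquad D_t:=N_t-N_0,
\]
and let $t\in\{t_1,t_2\}$. For $0\leq z\leq z'\leq L$, the increments of $N_{\pm t}$ are at most $z'-z+C\eta$, and the increment of $N_0$ is at least $z'-z-\eta$. Hence
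\begin{equation}\label{monotone}
D_{\pm t}(z')\leq D_{\pm t}(z)+C\eta\qquad\text{whenever }0\leq z\leq z'\leq L.
\end{equation}
From the identity $(a+b)_++(a-b)_+-2a_+=(|b|-|a|)_+$ we obtain that
\begin{equation}\label{q}
q_t(z):=\int_{-\infty}^z(D_t+D_{-t})\,ds=\int_A\big(t|v(x)|-|z-x|\big)_+\,dx\in[0,1].
\end{equation}

Now we average $D_t+D_{-t}$ over $[0,M]$ and over $[L-M,L]$. From \eqref{monotone} and \eqref{q} we deduce that this sum is at most $C/M$ at the point $M$, and at least $-C/M$ at the point $L-M$. Both summands satisfy \eqref{monotone}, and therefore each of them has oscillation at most $C/M$ in $[M,L-M]$. Since $|N_0(z)-z|\leq\eta$ in $[0,L]$, there exists a number $c_t$ such that
\begin{equation}\label{rank}
|N_t(z)-z-c_t|\leq C/M\qquad\forall z\in[M,L-M].
\end{equation}

\step{Step 2 -- Estimate in the interior}

Let $x\in A\cap[M+1,L-M-1]$. If a point $y$ is counted in exactly one of $N_{t_1}(\varphi_{t_1}(x))$ and $N_{t_2}(\varphi_{t_2}(x))$, then $\varphi_t(y)=\varphi_t(x)$ for some $t\in[t_1,t_2]$. This means that $Rv(x,y)=1/t$, and it implies that $|y-x|\leq1$. The measure of these points is therefore at most $e(x)\leq\eta$. From \eqref{rank} we deduce that
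\[
|(t_2-t_1)v(x)+c_{t_1}-c_{t_2}|\leq C/M.
\]
Since $t_2-t_1\geq\delta/3$, and $v$ vanishes at one of the points $x$ under consideration, we conclude that
\begin{equation}\label{interior}
|v(x)|\leq C/M\qquad\forall x\in A\cap[M+1,L-M-1].
\end{equation}

\step{Step 3 -- Estimate up to the boundary}

Let $q:=q_{t_1}$ and $z_0:=M+2$. By \eqref{q} and \eqref{interior} we have $q\leq C/M^2$ in $[z_0,L-z_0]$. For $z\in[0,z_0]$, inequality \eqref{monotone} gives
\[
q(2z_0-z)-q(z_0)\leq q(z_0)-q(z)+C\eta M.
\]
As $q\geq0$, it follows that $q(z)\leq2q(z_0)+C\eta M\leq C/M$. The same argument works near $L$, and hence $q\leq C/M$ in the whole of $[0,L]$.

Let $J'\subseteq J$ be an interval of length at most $1$. We integrate \eqref{q} over the points $z\in[0,L]$ within distance $1$ of $J'$. Every $x\in A\cap J'$ contributes at least $t_1^2v(x)^2/2$, and therefore
\begin{equation}\label{L2}
\int_{A\cap J'}v(x)^2\,dx\leq C/M.
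\end{equation}

\step{Conclusion}

Since $\osc_Av=1$, there exists $x\in A$ with $h:=|v(x)|\in[1/3,1]$. Let $J'\subseteq J$ be an interval of length $h$ with an endpoint at $x$. By \eqref{L2}, the points $y\in J'$ with $y\notin A$ or $|v(y)|>\delta h/3$ have measure at most $\eta+C/M$. If $\eta$ is small enough this is less than $\delta h/6$, and Lemma~\ref{lemma:cone} gives $e(x)\geq\delta/6>\eta$. This is a contradiction. \qed

\section{Proof of the main results and of the corollaries}\label{sec:proof}

\subsection{Reduction to dimension one}\label{sec:reduction}

Let $B\subseteq\Omega$ be a ball. For $\xi\in S^{d-1}$ and $z\perp\xi$, let $u_{\xi,z}(t):=u(z+t\xi)$, defined in the interval $B_{\xi,z}:=\{t:z+t\xi\in B\}$. A change of variables gives (see \cite[section~5.1]{GP})
\[
\F_\omega(u,B)=\frac12\int_{S^{d-1}}d\xi\int_{\xi^\perp}\F_\omega(u_{\xi,z},B_{\xi,z})\,dz.
\]
If $\F_\omega(u,\Omega)$ is finite and $u$ is not constant, then the left-hand side is finite and positive for some ball. Hence some section is non-constant and has finite energy. A rescaling of the form $u(a+Lx)/L$ moves it to $I:=(0,1)$. Thus statement~(2) of Theorem~\ref{thm:general} follows from the next result.

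\begin{prop}\label{prop:1d}
Let $\omega\in\W$ and $\ep\in(0,1]$, and let $\omega_\ep$ satisfy \eqref{I}. If a non-constant measurable function $u:I\to\re$ satisfies $\F_\omega(u,I)<+\infty$, then $S_{\omega_\ep}(\lambda,\ell)<+\infty$ for some admissible pair.
\end{prop}

The proof occupies the next three subsections. We can assume that $u$ is a Borel function. We set $\delta:=\ep/(1+\ep)$, we take $\eta$ from Theorem~\ref{thm:osc}, and we set
\[
K:=\frac3\delta,\qquad\theta:=\frac{\eta^2}{16K},\qquad E_\tau:=\{x\in I:|u(x)|>\tau\}.
\]

Let $e_\mu(x)$ be the conical energy of $v=u/\mu$ in $I$. It involves the points $y$ with $\mu\leq|Ru(x,y)|\leq(1+\ep)\mu$. Assumption \eqref{finite} holds because $\omega$ is bounded away from zero on compact subsets of $(0,+\infty)$. Finally, we set
\[
d\sigma(\mu):=\omega_\ep(\mu)\frac{d\mu}{\mu},\qquad g(x):=\int_0^{+\infty}e_\mu(x)\,d\sigma(\mu).
\]
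By Fubini's theorem and the definition of $\omega_\ep$,
\begin{equation}\label{g}
\int_Ig(x)\,dx\leq\log(1+\ep)\,\F_\omega(u,I)<+\infty.
\end{equation}

\subsection{The tails of $u$}

Given an interval $J\subseteq I$ and positive numbers $\Lambda$ and $\mu$, we set
\[
A:=\{x\in J:|u(x)|\leq\Lambda,\ e_\mu(x)\leq\eta\},\qquad\Delta:=|J\cap E_\Lambda|+\frac1\eta\int_Je_\mu(x)\,dx.
\]
Then $|J\setminus A|+\int_Ae_\mu\,dx\leq\Delta$. We apply Theorem~\ref{thm:osc} to the restriction of $u/\mu$ to $A$, whose conical energy is at most $e_\mu$, and we find that
\begin{equation}\label{jump}
2\Lambda\leq\eta\mu|J|\quad\Longrightarrow\quad\Delta\geq\max\left\{|J\setminus A|,\ \frac\eta\mu\osc_Au\right\}.
\end{equation}

\begin{lemma}\label{lemma:tail}
Let $J\subseteq I$ be an interval in which $u$ is not constant, let $\tau>0$, and let $m_i:=|J\cap E_{K^i\tau}|$. Then there exists $j\geq0$ such that
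\[
m_{j+1}\geq\frac{m_j}{2K}>0\qquad\text{and}\qquad m_i\leq K^{-i}m_0\quad\forall i\leq j.
\]
\end{lemma}

\begin{proof}
We claim that $\Lambda|J\cap E_\Lambda|$ does not tend to zero as $\Lambda\to+\infty$. For some $c>0$ there exist two subsets of $J$, each of measure at least $c$, such that the values of $u$ in the first one exceed by at least $c$ those in the second one. Let us apply \eqref{jump} with $\Lambda=\eta\mu|J|/2$. If $A$ misses one of the two sets, then $\Delta\geq c$. Otherwise $\Delta\geq c\eta/\mu$. If the claim were false, we would deduce that
\[
\int_Je_\mu(x)\,dx\geq\frac{c\eta^2}{2\mu}\qquad\text{for every large }\mu.
\]
Since $\omega_\ep$ satisfies \eqref{I}, this contradicts \eqref{g}.

The claim implies that all the $m_i$ are positive, and that the inequality $m_{i+1}<m_i/(2K)$ cannot hold for every $i$. We take as $j$ the first index for which it fails.
\end{proof}

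\subsection{Cells and how to split them}

A \emph{cell} is a pair $(J,\tau)$, where $J=(a,b)\subseteq I$ and $\tau\geq1$, with the following properties.
\begin{enumerate}
\item[(C1)] For every $z\in[a,b]$ we have $|E_\tau\cap(a,z)|\leq\theta(z-a)$ and $|E_\tau\cap(z,b)|\leq\theta(b-z)$.
\item[(C2)] For every $r\in[|J|,1]$ there exists an open interval $J_r$ of length $r$ such that $J\subseteq J_r\subseteq I$ and $|E_\tau\cap J_r|\leq\theta r$.
\item[(C3)] The \emph{mass} $m:=|J\cap E_\tau|$ is positive, and $|J\cap E_{K\tau}|\geq m/(2K)$.
\end{enumerate}
The \emph{size} of the cell is $\ell:=4m/\eta$. Properties (C1) and (C2) are preserved when $\tau$ increases.

Cells exist. Indeed, consider the points that lie in the closure of some interval in which $E_\tau$ has density greater than $\theta$. By the Hardy--Littlewood maximal inequality, their measure tends to zero as $\tau\to+\infty$. For $\tau$ large we can thus choose $a$ and $b$ outside this set, and so close to $0$ and $1$ that $u$ is not constant in $(a,b)$. Then (C1) and (C2) hold, and we obtain (C3) by increasing $\tau$ as in Lemma~\ref{lemma:tail}.

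Given a cell $(J,\tau)$ of mass $m$, we cut $J$ at a point $c$ so that the two \emph{halves} $(a,c)$ and $(c,b)$ meet $E_{K\tau}$ in sets of the same measure $p$. By (C3) we know that
\begin{equation}\label{p}
\frac{m}{4K}\leq p\leq\frac m2.
\end{equation}

\begin{prop}[Each half pays for one window]\label{prop:split}
Let $(J,\tau)$ be a cell of size $\ell$, and let $Q$ be one of its halves. Then there exist a cell $(J',\tau')$ of size $\ell'$ with $J'\subseteq Q$, a point $x\in J'$, and measurable sets $W\subseteq V\subseteq Q\cap E_{K\tau}$ with the following properties, where $\lambda:=|u(x)|$.
\begin{enumerate}
\item[(1)] We have $K\tau<\lambda<\tau'$ and $J'\cap E_{\tau'}\subseteq V$.
\item[(2)] We have $|W|=\theta p/8$, $|V|\leq2|W|$, and $g\geq g(x)$ in $W$.
\item[(3)] For every $\mu$ with $2\lambda\leq\mu\leq\lambda/\ell'$, either $e_\mu(x)\geq\eta$, or
\[
\mu>\frac\lambda\ell\qquad\text{and}\qquad\int_{J'}e_\mu(z)\,dz\geq\frac{\eta^2}{4}\cdot\frac\lambda\mu.
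\]
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry we can assume that $Q=(a,c)$. We set $P:=Q\cap E_{K\tau}$, so that $|P|=p$.

\step{Choice of the sets}

Let $W\subseteq P$ be a set of measure $\theta p/8$ where $g$ is largest, in the sense that $\inf_Wg\geq\sup_{P\setminus W}g$. Let $V$ be the union of $W$ and of a set $P\cap E_\Lambda$, with $\Lambda$ so large that $|V|\leq2|W|$. Then $u$ is bounded in $Z:=P\setminus V$, and $|Z|\geq3p/4$.

\step{Choice of the new cell}

Let $y$ be a minimum point in $[a,c]$ of the function $z\mapsto|V\cap(a,z)|-\theta z$, and let $J':=(a,y)$. Comparing $y$ with $c$ we find that $\theta(c-y)\leq|V|\leq\theta p/4$, and hence $|Z\cap J'|\geq p/2$. Comparing $y$ with the points on its left we find that
\begin{equation}\label{sun}
|V\cap(z,y)|\leq\theta(y-z)\qquad\forall z\in[a,y].
\end{equation}

We choose $x\in Z\cap J'$ so that $\lambda=|u(x)|$ is at least one half of the supremum of $|u|$ in $Z\cap J'$. Then (2) holds, $\lambda>K\tau$, and $J'\cap E_{2\lambda}\subseteq V$.

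The pair $(J',2\lambda)$ satisfies (C1). At the left endpoint this is inherited from $J$, and at the right endpoint it follows from \eqref{sun}. Moreover, (C2) holds for $J'$ already at the old level $\tau$. Indeed, we can take $J'_r:=(a,a+r)$ when $|J'|\leq r\leq|J|$, and $J'_r:=J_r$ when $r>|J|$.

The function $u$ is not constant in $J'$, because $|J'\cap E_\tau|\leq\theta|J'|$ and $|Z\cap J'|>0$. Hence we can apply Lemma~\ref{lemma:tail} to $J'$ and to the level $2\lambda$. With $m_i:=|J'\cap E_{2K^i\lambda}|$, we obtain an index $j$ such that $\tau':=2K^j\lambda$ makes $(J',\tau')$ a cell of mass $m_j$, and
\begin{equation}\label{decay}
m_i\leq K^{-i}\theta|J'|\qquad\forall i\leq j.
\end{equation}
This proves (1). In order to prove (3) we set $h:=\lambda/\mu$, so that $\ell'\leq h\leq1/2$, and we distinguish two cases.

\step{Large scales}

Let us assume that $h\geq\min\{\eta|J'|/4,\ell\}$. Let $r:=\max\{|J'|,2h\}$. The interval $J'_r$ contains an interval of length $h$ with an endpoint at $x$. We claim that
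\[
|E_\tau\cap J'_r|\leq\delta h/6.
\]
If $h\geq\eta|J'|/4$, then $r\leq4h/\eta$, and $\theta r\leq\delta h/6$. Otherwise we have $h\geq\ell$ and $J'_r=J'$, so that the measure is at most $m=\eta\ell/4\leq\delta h/6$.

Outside $E_\tau$ we have $|u|/\mu\leq h/K=\delta h/3$. Therefore Lemma~\ref{lemma:cone} gives $e_\mu(x)\geq\delta/6\geq\eta$.

\step{Small scales}

Let us assume that $h<\min\{\eta|J'|/4,\ell\}$, which implies that $\mu>\lambda/\ell$. We can also assume that $e_\mu(x)<\eta$. Let $i$ be the first index with $m_i\leq\eta h/4$. Since $m_j=\eta\ell'/4\leq\eta h/4$, we know that $i\leq j$. We claim that
\[
4K^ih\leq\eta|J'|.
\]
This is clear if $i=0$. If $i\geq1$, then \eqref{decay} gives $\eta h/4<m_{i-1}\leq K^{1-i}\theta|J'|$, and the claim follows from the definition of $\theta$.

The claim says that we can apply \eqref{jump} in $J'$ with $\Lambda:=2K^i\lambda$. The corresponding set $A$ contains $x$. If it contains also a point outside $E_\tau$, then $\osc_Au\geq\lambda-\tau\geq\lambda/2$. If not, then $|J'\setminus A|\geq(1-\theta)|J'|\geq h$. In both cases we obtain that
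\[
\frac{\eta h}{2}\leq\Delta=m_i+\frac1\eta\int_{J'}e_\mu(z)\,dz.
\]
Since $m_i\leq\eta h/4$, the second alternative in (3) holds.
\end{proof}

\subsection{Summation over the tree (proof of Proposition~\ref{prop:1d})}\label{sec:sum}

We start from any cell and apply Proposition~\ref{prop:split} to both halves, again and again. We obtain cells $(J_\beta,\tau_\beta)$, of mass $m_\beta$ and size $\ell_\beta$, indexed by the finite binary words $\beta$. For a nonempty word we denote by $\beta^-$ its parent, and by $x_\beta$, $\lambda_\beta$, $W_\beta$, $V_\beta$ the objects produced together with $J_\beta$. All the sums below run over nonempty words, and the constants $C$ depend only on $\ep$.

From \eqref{p} and statements (1) and (2) we know that
\begin{equation}\label{sizes}
\frac{\theta m_{\beta^-}}{32K}\leq|W_\beta|,\qquad m_\beta\leq|V_\beta|\leq2|W_\beta|\leq\frac{\theta m_{\beta^-}}{8}.
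\end{equation}
Thus, along every branch, $\lambda_\beta$ increases and $\ell_\beta\leq\ell_{\beta^-}/3$. We set
\[
c_\beta:=\int_{\{2\lambda_\beta\leq\mu\leq\lambda_\beta/\ell_\beta\}}\min\left\{\ell_{\beta^-},\frac{\lambda_\beta}{\mu}\right\}d\sigma(\mu),\qquad\Gamma_\beta:=\left(\frac{\lambda_\beta}{\ell_{\beta^-}},\frac{\lambda_\beta}{\ell_\beta}\right].
\]
Statement~(3) implies that
\begin{equation}\label{cbeta}
c_\beta\leq\frac1\eta\,\ell_{\beta^-}\,g(x_\beta)+\frac{4}{\eta^2}\iint_{J_\beta\times\Gamma_\beta}e_\mu(z)\,dz\,d\sigma(\mu).
\end{equation}

\step{The first term}

The sets $V_{\beta0}$ and $V_{\beta1}$ are disjoint, and both are contained in $J_\beta\cap E_{\tau_\beta}\subseteq V_\beta$. Hence the sets
\[
W_\beta^*:=W_\beta\setminus(V_{\beta0}\cup V_{\beta1})
\]
are pairwise disjoint. By \eqref{sizes}, the measure of $V_{\beta0}\cup V_{\beta1}$ is at most $\theta m_\beta/4\leq|W_\beta|/2$, and therefore $\ell_{\beta^-}\leq C|W_\beta^*|$. Since $g\geq g(x_\beta)$ in $W_\beta^*$, it follows that
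\begin{equation}\label{sparse}
\sum_\beta\ell_{\beta^-}\,g(x_\beta)\leq C\int_Ig(z)\,dz.
\end{equation}

\step{The second term}

If $\beta'$ is a descendant of $\beta$, then $\lambda_{\beta'}>\lambda_\beta$ and $\ell_{(\beta')^-}\leq\ell_\beta$, so that $\Gamma_{\beta'}$ lies to the right of $\Gamma_\beta$. If neither word descends from the other, then $J_\beta$ and $J_{\beta'}$ are disjoint. Hence the rectangles $J_\beta\times\Gamma_\beta$ are pairwise disjoint, and the sum of the double integrals in \eqref{cbeta} is at most $\int_Ig\,dz$.

\step{Choice of a branch}

By \eqref{g} we conclude that $\sum_\beta c_\beta<+\infty$. Let us choose a branch by tossing a fair coin, and let $\beta_n$ be its word of length $n$. The expected value of $\sum_{n\geq1}2^nc_{\beta_n}$ is $\sum_\beta c_\beta$, and hence this series converges for almost every branch. For one such branch we set
\[
\lambda_n:=2\lambda_{\beta_{n+1}},\qquad\ell_n:=2\ell_{\beta_n}.
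\]
For large $n$ we have $\ell_n\leq1$, and the $n$-th term of \eqref{series} for the weight $\omega_\ep$ is $2^{n+1}c_{\beta_{n+1}}$. We discard finitely many terms, and Lemma~\ref{lemma:overlap} provides the required admissible pair. This proves Proposition~\ref{prop:1d}, and with it Theorem~\ref{thm:general}. \qed

\subsection{Proof of Theorem~\ref{thm:main} and of the corollaries}

Since $(1+\ep/3)^2\leq1+\ep$, we have $\omega_{\ep/3}\geq\omega_\ep(s)$ in $[s,(1+\ep/3)s]$, and hence
\begin{equation}\label{envelope}
\int_s^{(1+\ep)s}\omega_{\ep/3}(r)\,dr\geq\frac{\ep s}{3}\,\omega_\ep(s)\qquad\forall s>0.
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:main}}

Necessity is statement~(1) of Theorem~\ref{thm:general}. By \eqref{thick} and \eqref{envelope}, Lemma~\ref{lemma:compare} applies with $\omega^1=\omega$ and $\omega^2=\omega_{\ep/3}$. Thus, if $\omega$ satisfies \eqref{I} and \eqref{S}, then so does $\omega_{\ep/3}$, and we conclude by statement~(2). \qed

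\paragraph{Proof of Corollary~\ref{cor:stable}}

Let (ii) hold, let $\ep':=\ep/8$, and let $|\phi(\mu)-\mu|\leq\ep'\mu$ for all $\mu$. Since $(1+\ep')^2\leq(1+\ep)(1-\ep')$, we have
\[
(\omega\circ\phi)_{\ep'}(\mu)\geq\omega_\ep((1-\ep')\mu).
\]
By Lemma~\ref{lemma:compare} and Theorem~\ref{thm:general}, the weight $\omega\circ\phi$ recognizes constants.

Conversely, let (i) hold, and let $\mu_k:=(1+\ep)^k$. We consider a homeomorphism $\phi$ that is the identity in $[0,1]$ and maps each interval $[\mu_k,\mu_{k+1}]$ onto itself, so that $|\phi(\mu)-\mu|\leq\ep\mu$. By sending all but a tiny part of each interval close to a minimum point of $\omega$ in it, we can ensure that
\[
\int_{\mu_k}^{\mu_{k+1}}\omega(\phi(\mu))\,d\mu\leq2\ep\mu_k\,\omega_\ep(\mu_k)\leq6\int_{\mu_k}^{\mu_{k+1}}\omega_{\ep/3}(\mu)\,d\mu,
\]
where we used \eqref{envelope}. The weight $\omega\circ\phi$ satisfies \eqref{I} and \eqref{S} by Theorem~\ref{thm:general}, and hence so does $\omega_{\ep/3}$ by Lemma~\ref{lemma:compare}. \qed

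\paragraph{Proof of Corollary~\ref{cor:Phi}}

The condition is necessary because a step function is bounded, and the function constructed in section~2.1 satisfies $\int\Phi(|u|)\,dx\leq\sum2^n\ell_n\Phi(\lambda_n)$.

Conversely, let \eqref{I} hold, and let $u$ violate \eqref{implication}, with $\Phi(|u|)$ locally integrable. As in section~\ref{sec:reduction}, we can assume that $\Omega=I$ and $\Phi(|u|)\in L^1(I)$. We repeat the proof of Proposition~\ref{prop:1d} for $\omega_{\ep/3}$, but we choose the sets $W$ according to $g+\Phi(|u|)$ in place of $g$. Then \eqref{sparse} holds for this larger function, and it yields also
\[
\sum_\beta\ell_{\beta^-}\Phi(\lambda_\beta)<+\infty.
\]
Along almost every branch, therefore, $\sum2^n\ell_n\Phi(\lambda_n)$ converges as well. This convergence is preserved when we multiply the two sequences by constants or pass to a subsequence. Thus Lemmas~\ref{lemma:overlap} and~\ref{lemma:compare} provide an admissible pair for which both series in the statement converge. \qed

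\paragraph{Proof of Corollary~\ref{cor:examples}}

Both weights satisfy \eqref{I}. They have thick peaks, because $\omega(\mu)\leq\mu$ for large $\mu$, and every interval $[\mu,2\mu]$ that is not contained in a valley is within a bounded ratio of an interval $[s,2s]$ where $\omega$ is the identity. It remains to examine \eqref{S}. Let $i_n$ denote the $n$-th integral in \eqref{series}, and let $\chi:=\gamma-(1-\gamma)(r-1)/q$. The inequality in statement~(1) is equivalent to $\chi\geq0$.

Let us choose the valleys as windows, namely $\lambda_n:=a_n$ and $\ell_{n+1}:=a_n/b_n$ for large $n$. In case~(1) we find that $i_n\leq C\ell_n^{1-\gamma}\lambda_n^\gamma=Ca_n^\chi$, and in case~(2) that $i_n\leq\kappa^n(n+1)^2$. Hence \eqref{S} fails if $\chi<0$ or $\kappa<1/2$, respectively.

Now let $\chi\geq0$ or $\kappa\geq1/2$, and let us assume that $\sum2^ni_n$ converges for some admissible pair. Since $\ell_n\lambda_n\geq\lambda_{n-1}\geq1$, the number $i_n$ is at least the integral of $\omega(\mu)/\mu^2$ over the $n$-th window. If this window contains a point of $(4b_k,a_{k+1}/4)$ with $k$ large, then $i_n\geq\log\sqrt3$. Hence, for large $n$, the window is contained in $[a_{k(n)}/4,4b_{k(n)}]$ for some $k(n)$, and $k(n)$ increases to infinity. In particular,
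\[
\ell_n\geq\frac{a_{k(n-1)}}{16\,b_{k(n-1)}}.
\]
We estimate $i_n$ from below by integrating over $[\lambda_n/\ell_n,3\lambda_n/\ell_n]$ only, and we denote by $c$ positive constants independent of $n$.

In case~(1) we obtain that $i_n\geq c\,\ell_n^{1-\gamma}\lambda_n^\gamma\geq c\,a_{k(n)}^\chi\geq c$ whenever $k(n)>k(n-1)$. This happens infinitely often, and gives a contradiction.

In case~(2) we obtain that
\[
i_n\geq c\,2^{-k(n)}\exp\big(k(n)^2-(k(n-1)+1)^2\big).
\]
This is at least $c$ if $k(n)\geq k(n-1)+2$, which can thus happen only finitely many times. Hence $k(n)-n$ is bounded from above, and $2^ni_n\geq c$ for the infinitely many $n$ with $k(n)=k(n-1)+1$. This is again a contradiction. \qed

\section{Open problems and further perspectives}\label{sec:open}

In \eqref{thick} we ask that $\omega$ be comparable with its average in a whole interval. A weight can be comparable with its average in a large set that contains no long interval, and Theorem~\ref{thm:thin} does not rule out this case.

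\begin{open}[Peaks of positive measure]
Does Theorem~\ref{thm:main} remain true if the interval $[s,(1+\ep)s]$ in the definition of thick peaks is replaced by a measurable subset of $[\ep\mu,\mu/\ep]$ of measure $\ep\mu$?
\end{open}

Lemma~\ref{lemma:compression} does not use that $T$ is an interval, but Lemma~\ref{lemma:cone} and Step~2 in the proof of Theorem~\ref{thm:osc} do. A similar passage from intervals to general sets of directions is a central difficulty in~\cite{Dab}.

For thinner peaks the position of the peaks enters the picture. Our proof of Theorem~\ref{thm:thin} uses the arithmetic of the sequence $2^k$.

\begin{open}[Avoidable sets of slopes]
For which open sets $E\subseteq(0,+\infty)$ does there exist a non-constant measurable function $u$ on $(0,1)$ such that $|Ru(x,y)|\notin E$ for almost every $(x,y)$?
\end{open}

Finally, it is not clear that a condition of the usual kind, involving countably many limits and integrals, can exist in the whole of $\W$.

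\begin{open}[Complexity of Question~\ref{Q}]
Do the weights that recognize constants form a Borel subset of $\W$ with respect to locally uniform convergence?
\end{open}

\end{document}
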